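\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ps}{\mathcal{P}}
\newcommand{\e}{\mathsf{E}}
\newcommand{\D}{\mathsf{d}}
\newcommand{\Sg}{\mathsf{S}}
\newcommand{\Rt}{\mathsf{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EVI}{\mathrm{EVI}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{\bf Geodesic convexity in submanifolds of Wasserstein space:\\ a tangency principle and its converse}
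\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaintron and Lacker showed that a functional is geodesically convex in the induced geometry of a subset whenever its EVI gradient flow preserves that subset. We replace invariance by a pointwise condition, valid in metric spaces: at each point the functional may be corrected by a Lagrange multiplier depending on that point, and the corrected flow need only be tangent to the subset at time zero. For submanifolds of Wasserstein space defined by finitely many moment constraints, we prove that this condition is also necessary. This gives an exact formula for the best convexity constant of free energies, over $\R^d$ and over closed Riemannian manifolds. Consequences include the uniform convexity of entropy on the level sets of uniformly convex potential energies, a classification of the linear hypersurfaces on which entropy is convex, optimal constants for porous medium energies on Carlen--Gangbo spheres, and a concentration inequality for microcanonical ensembles.
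\end{abstract}

\tableofcontents

\section{Introduction}

A subset $\M$ of the Wasserstein space $(\ps_2(\R^d),\W_2)$ carries an induced distance $\D_\M$, the infimum of the lengths of curves that stay in $\M$. A functional $\e$ is \emph{geodesically $\lambda$-convex in $\M$} if
\begin{equation}\label{eq:convex}
\e(\rho_t)\le(1-t)\e(\rho_0)+t\e(\rho_1)-\frac\lambda2t(1-t)\D_\M^2(\rho_0,\rho_1)
\end{equation}
along every $\D_\M$-geodesic $(\rho_t)_{t\in[0,1]}$. Such geodesics are rarely displacement interpolations, so convexity in the ambient space says little about \eqref{eq:convex}. A constraint can create convexity: Carlen and Gangbo \cite{CG03} found that the entropy $H(\rho)=\int\rho\log\rho$ becomes uniformly convex once the mean and variance are fixed. A constraint can also destroy it, as we will see.

This article has three aims:
\begin{itemize}
\item To prove an \emph{EVI tangency principle}, which removes the invariance hypothesis from the main theorem of Chaintron and Lacker \cite{CL25} (Theorem \ref{th:main}).
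\item To show that, for finitely many moment constraints, the new principle characterizes geodesic convexity and yields the optimal constant (Theorem \ref{th:sharp}).
\item To draw consequences for transport inequalities and for conditioned empirical measures (Section \ref{se:ineq}).
\end{itemize}

The work closest to ours is \cite{CL25}. It unified and extended convexity results for fixed variance \cite{CG03}, fixed covariance \cite{BEHMS25} and incompressible optimal transport \cite{BM20}. Geodesics in the space of couplings have since been studied in \cite{CP26}. Fokker--Planck equations with a state-dependent Lagrange multiplier appear in \cite{ENS17} and, for general scalar constraints, in \cite{Abo26}. The latter paper takes convexity in the submanifold as a hypothesis. It also uses a lower bound on the Hessian of the corrected potential, similar to \eqref{eq:introcrit} below, as one of the assumptions of a fixed point theorem for equilibria. We know of no earlier result giving a necessary and sufficient condition for \eqref{eq:convex} under general moment constraints.

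\subsection{A general convexity principle}

The \emph{EVI invariance principle} \cite[Theorem 2.1]{CL25} deduces \eqref{eq:convex} from the existence of an $\EVI_\lambda$ gradient flow of $\e$ that preserves $\M$. One may first add to $\e$ a functional that vanishes on $\M$, but a single choice must serve at all points and for all times. This is a rigid requirement. For entropy it already fails when a sphere is deformed into an ellipsoid. Our principle lets the choice vary.

\begin{quote}
\textbf{EVI tangency principle} (informal): Suppose that for each $\rho\in\M$ of finite energy there is a functional $\Phi_\rho$, touching $\e|_\M$ from below at $\rho$, whose $\EVI_\lambda$ flow started from $\rho$ is tangent to $\M$ at time zero. Then $\e|_\M$ generates an $\EVI_\lambda$ flow in $(\M,\W_2)$, and $\e$ is geodesically $\lambda$-convex in $\M$.
\end{quote}

No continuity or boundedness of $\rho\mapsto\Phi_\rho$ is required. No compactness or curvature is assumed, and $\e$ itself need not have an ambient flow. The condition is in fact equivalent to the existence of the flow in $\M$.

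The new part of the proof is the construction of this flow. Earlier generation theorems rest on geometric properties of the squared distance \cite{AGS08,Spl26} or on variational approximation \cite{MS26}. Ours is a metric analogue of the Nagumo-type theorems for differential equations on closed sets \cite{Mar73,Kob75}. It borrows the ordering argument of Brezis and Browder \cite{BB76} and the comparison of discrete solutions from \cite[Chapter 4]{AGS08}. Once the flow exists, convexity follows as in \cite{CL25} from ideas of \cite{DS08,AES16}.

\subsection{Moment constraints}

Let $\M=\{\rho:\int f\,\d\rho=0\}$ with $f=(f_1,\dots,f_m)$, and let $\e(\rho)=H(\rho)+\int V\,\d\rho$. For each $\rho$ there is one vector $\beta(\rho)\in\R^m$ such that the Fokker--Planck flow with potential $V+\beta(\rho)\cdot f$ leaves $\rho$ tangentially to $\M$. It solves the linear system
\[
\sum_j\beta_j(\rho)\int\nabla f_i\cdot\nabla f_j\,\d\rho=\int(\Delta f_i-\nabla V\cdot\nabla f_i)\,\d\rho,\qquad 1\le i\le m.
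\]
Under the standing assumptions of Section \ref{se:geo}, Theorem \ref{th:sharp} states that $\e$ is geodesically $\lambda$-convex in $\M$ \emph{if and only if}
\begin{equation}\label{eq:introcrit}
\nabla^2\big(V+\beta(\rho)\cdot f\big)\ge\lambda I\quad\text{on }\R^d,\quad\text{for every }\rho\in\M\text{ of finite energy.}
\end{equation}
The theorem also covers the energies $\frac1{q-1}\int\rho^q$, and entropy on closed manifolds, where the Ricci tensor is added to the left side. Without constraints it reduces to the characterization of Ricci bounds in \cite{vRS05,Stu05}. The invariance principle, applied to $\e+a\cdot\int f\,\d\rho$, requires $\beta(\rho)=a$ for all $\rho$ (Lemma \ref{le:drift}).

For illustration, take $V=0$ and $\M=\{\int h\,\d\rho=c\}$ with $h$ convex. Then
\[
\beta(\rho)=\frac{\int\Delta h\,\d\rho}{\int|\nabla h|^2\,\d\rho}\ge0,
\]
which is the configurational inverse temperature of statistical mechanics. So \eqref{eq:introcrit} holds with $\lambda=0$, and entropy is geodesically convex on $\M$, although $\beta$ is usually not constant.

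\subsection{Further examples}

The following results are proved in Section \ref{se:app}.
\begin{enumerate}[(A)]
\item Entropy is geodesically convex on a hypersurface $\{\int f\,\d\rho=0\}$ exactly when $f$ is convex, concave, or an eigenfunction of $\Delta$. On $\{\int\cos x\,\d\rho=c\}$ it is convex for $c=0$, and it is not $\lambda$-convex for any $\lambda$ when $0<|c|<1$.
\item Entropy is uniformly convex on the level sets of uniformly convex potential energies. On ellipsoids we compute the best constant.
\item The energies $\frac1{q-1}\int\rho^q$ are uniformly convex when the mean and the variance, or the mean and the covariance, are fixed, and we identify the best constants. Strict convexity for fixed variance goes back to \cite{CG03}. It is noted in \cite[Section 4.1]{CL25} that invariance does not seem to reach such energies.
\item On a closed Einstein manifold, entropy retains its ambient convexity constant only if the constraints are spanned by eigenfunctions. This is a converse to \cite[Theorem 4.5]{CL25}.
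\end{enumerate}
Our converse concerns finitely many constraints with bounded Hessians. We prove no converse for infinite families, such as marginal constraints.

\subsection{Geodesics and functional inequalities}

Necessity in \eqref{eq:introcrit} requires a supply of geodesics, and we construct short ones in all smooth tangent directions. We also prove that $\D_\M$ is finite, with none of the convexity or invariance used for this purpose in \cite[Section 3.3]{CL25}. When the best constant is positive, a Talagrand inequality for $\D_\M$ follows. Chaintron and Lacker suggested that such inequalities reflect concentration of conditioned empirical measures, and proved an asymptotic result for Gaussians. We obtain a non-asymptotic bound for the energy shells in (B).

\subsection{Outline}

Section \ref{se:metric} proves the tangency principle. Section \ref{se:geo} describes the geometry of moment constraints. Section \ref{se:app} contains the characterization of convexity and the examples, and Section \ref{se:ineq} treats transport and concentration inequalities.

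\section{The principle in metric spaces}\label{se:metric}

Let $(X,\D)$ be a metric space and $Y\subset X$. The induced distance $\D_Y(y,y')\in[0,\infty]$ is the infimum of the lengths of continuous curves in $Y$ from $y$ to $y'$. A \emph{$Y$-geodesic} is a curve $\gamma:[0,1]\to Y$ with $\D_Y(\gamma_s,\gamma_t)=|t-s|\D_Y(\gamma_0,\gamma_1)<\infty$. Geodesic $\lambda$-convexity in $Y$ is defined as in \eqref{eq:convex}. We write $D(\Phi)=\{\Phi<\infty\}$.

For $\lambda\in\R$ and $\tau>0$, set $I_\lambda(\tau)=\int_0^\tau e^{\lambda s}\,\d s$ and
\[
Q_\lambda^\tau(x,x';z):=\frac{e^{\lambda\tau}\D^2(x',z)-\D^2(x,z)}{2I_\lambda(\tau)}=\frac{\D^2(x',z)}{2I_{-\lambda}(\tau)}-\frac{\D^2(x,z)}{2I_\lambda(\tau)}.
\]
The last expression shows that $Q_\lambda^\tau$ is nondecreasing in $\lambda$. An \emph{$\EVI_\lambda$ curve} of $\Phi:X\to(-\infty,\infty]$ is a continuous curve $(x_t)_{t\ge0}$ with $\Phi(x_t)<\infty$ for $t>0$, $\liminf_{t\downarrow0}\Phi(x_t)\ge\Phi(x_0)$, and
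\begin{equation}\label{eq:EVI}
Q_\lambda^{t-s}(x_s,x_t;z)\le\Phi(z)-\Phi(x_t),\qquad0\le s<t,\ z\in D(\Phi).
\end{equation}
The choice $z=x_s$ shows that $\Phi(x_t)$ is nonincreasing. For lower semicontinuous $\Phi$ we use three facts from \cite[Theorems 3.3 and 3.5]{MS20}.
\begin{itemize}
\item For continuous curves, \eqref{eq:EVI} is equivalent to $\frac12\frac{\d^+}{\d t}\D^2(x_t,z)+\frac\lambda2\D^2(x_t,z)\le\Phi(z)-\Phi(x_t)$ for all $t>0$ and $z\in D(\Phi)$.
\item Two $\EVI_\lambda$ curves satisfy $\D(x_t,x_t')\le e^{-\lambda t}\D(x_0,x_0')$.
\item If $\lambda>0$, the sublevel sets are complete, and an $\EVI_\lambda$ curve exists, then $\Phi$ has a unique minimizer.
\end{itemize}
We say that $\e:Y\to(-\infty,\infty]$ \emph{generates an $\EVI_\lambda$ flow in $(Y,\D)$} if an $\EVI_\lambda$ curve $t\mapsto\Sg_ty$ of $\e$ in $Y$ starts from every $y\in Y$.

\subsection{The EVI tangency principle}

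We say that $\e:Y\to(-\infty,\infty]$ satisfies \emph{condition $(\mathrm T_\lambda)$ at $y\in D(\e)$} if there exist
\begin{itemize}
\item a functional $\Phi:X\to(-\infty,\infty]$ with $\Phi\le\e$ on $Y$ and $\Phi(y)=\e(y)$,
\item an $\EVI_\lambda$ curve $(x_t)$ of $\Phi$ in $X$ with $x_0=y$,
\item times $t_n\downarrow0$ and points $y_n\in Y$ such that
\begin{equation}\label{eq:tangent}
\D(x_{t_n},y_n)=o(t_n),\qquad\e(y_n)\le\e(y)+o(t_n).
\end{equation}
\end{itemize}
All of these objects may depend arbitrarily on $y$. The invariance hypothesis of \cite{CL25} is the special case in which one functional $\Phi$ serves for all $y$, $\Phi=\e$ on $Y$, and $y_n=x_{t_n}$.

\begin{theorem}\label{th:main}
Let $\lambda\in\R$, let $Y\subset X$ be nonempty, and let $\e:Y\to(-\infty,\infty]$ have $\D$-complete sublevel sets and dense domain. The following are equivalent:
\begin{enumerate}[(i)]
\item Condition $(\mathrm T_\lambda)$ holds at every point of $D(\e)$.
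\item $\e$ generates an $\EVI_\lambda$ flow in $(Y,\D)$.
\end{enumerate}
When they hold, $\e$ is geodesically $\lambda$-convex in $Y$.
\end{theorem}

\begin{proof}
Completeness of the sublevel sets makes $\e$ lower semicontinuous. The last assertion is Proposition \ref{pr:length} below. If (ii) holds, extend $\e$ by $+\infty$ outside $Y$, take this extension as $\Phi$, and take $y_n=\Sg_{t_n}y$. This gives (i).

Assume (i). For $\eps\in(0,1]$ put $\mu=\lambda-\eps$. Given $y,y'\in D(\e)$ and $\tau>0$, call $y\to y'$ an \emph{$\eps$-step of duration $\tau$} if
\begin{align}
\e(y')&\le\e(y)+\eps\tau,\label{eq:stepa}\\
Q_\mu^\tau(y,y';z)&\le\e(z)-\e(y')+\eps(1+\tau)\qquad\text{for all }z\in D(\e).\label{eq:stepb}
\end{align}
An $\eps$-step is also an $\eps'$-step for $\eps\le\eps'\le1$. Moreover, \emph{steps compose}: if $y\to y'$ and $y'\to y''$ are $\eps$-steps of durations $\tau_1$ and $\tau_2$, then $y\to y''$ is an $\eps$-step of duration $\tau=\tau_1+\tau_2$. Indeed,
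\[
Q_\mu^\tau(y,y'';z)=\frac{I_\mu(\tau_1)}{I_\mu(\tau)}Q_\mu^{\tau_1}(y,y';z)+\frac{e^{\mu\tau_1}I_\mu(\tau_2)}{I_\mu(\tau)}Q_\mu^{\tau_2}(y',y'';z)
\]
is a convex combination, and $-\e(y')\le-\e(y'')+\eps\tau_2$. The same computation applies when $\eps=0$.

\smallskip\noindent\emph{1. Arbitrarily short steps exist from each $y\in D(\e)$.}
Take the objects of $(\mathrm T_\lambda)$ and fix $z\in D(\e)$. Write $t=t_n$, $\delta_n=\D(x_t,y_n)$ and $r=\D(y_n,z)$. Since $1/I_{-\lambda}(t)=1/t+\lambda/2+O(t)$, we have $1/I_{-\lambda}(t)-1/I_{-\mu}(t)\ge\eps/4$ for large $n$. We also have $r^2-\D^2(x_t,z)\le2\delta_nr$ and $I_\mu\le I_\lambda$. Therefore
\[
Q_\mu^t(y,y_n;z)-Q_\lambda^t(y,x_t;z)\le\frac{\delta_nr}{I_{-\lambda}(t)}-\frac\eps8r^2\le\frac{2\delta_n^2}{\eps I_{-\lambda}(t)^2}=o(1).
\]
On the other hand,
\[
Q_\lambda^t(y,x_t;z)\le\Phi(z)-\Phi(x_t)\le\e(z)-\e(y)+o(1)\le\e(z)-\e(y_n)+o(1).
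\]
All error terms are uniform in $z$. Hence $y\to y_n$ is an $\eps$-step of duration $t_n$ for large $n$.

\smallskip\noindent\emph{2. A priori bounds.}
Inequality \eqref{eq:stepb} for one step issued from a point $y_*\in D(\e)$ gives constants $A,B>0$ with $\e\ge-A-B\D^2(\cdot,y_*)$ on $Y$. Fix $T\in(0,1]$ such that $8BI_{1-\lambda}(T)\le1$. For any $\eps$-step $y\to y'$ of duration $\tau\le T$, the choice $z=y$ yields
\[
\frac{\D^2(y,y')}{2I_{1-\lambda}(\tau)}\le\e(y)-\e(y')+2\le\e(y)+A+2+2B\D^2(y,y_*)+2B\D^2(y,y').
\]
Absorbing the last term, we get
\begin{equation}\label{eq:holder}
\D^2(y,y')\le4I_{1-\lambda}(\tau)\big(\e(y)+A+2+2B\D^2(y,y_*)\big).
\end{equation}
Consider a chain of $\eps$-steps starting from $y$, of total duration at most $T$. Each of its points is reached from $y$ in one step, by composition. So \eqref{eq:stepa} and \eqref{eq:holder} bound its energy and its distance to $y$. Applying \eqref{eq:holder} again, we find $C$, depending on $y$ but not on $\eps$ or on the chain, such that points $u,u'$ of the chain at times $s<s'$ satisfy
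\begin{equation}\label{eq:chain}
|\e(u)|\le C,\qquad\D^2(u,u')\le C(s'-s).
\end{equation}
Every such chain lies in the complete set $\{\e\le\e(y)+1\}$.

\smallskip\noindent\emph{3. Steps of any prescribed duration $\tau\le T$ exist.}
Start with $(u_0,s_0)=(y,0)$. If $s_k<\tau$, let $h_k$ be the supremum of the durations, not exceeding $\tau-s_k$, of $\eps$-steps from $u_k$. It is positive by part 1. Choose such a step $u_k\to u_{k+1}$ of duration $s_{k+1}-s_k\ge h_k/2$. If some $s_k$ equals $\tau$, we are done.

Otherwise $s_k\uparrow s_\infty\le\tau$ and $h_k\to0$. By \eqref{eq:chain}, $u_k$ converges to some $u_\infty\in D(\e)$. By composition and lower semicontinuity, $u_k\to u_\infty$ is an $\eps$-step of duration $s_\infty-s_k$ for every $k$. If $s_\infty<\tau$, part 1 gives a step from $u_\infty$ of some duration $h\in(0,\tau-s_\infty)$. Composition then forces $h_k\ge h$ for every $k$, a contradiction. Thus $s_\infty=\tau$.

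\smallskip\noindent\emph{4. Convergence.}
For each $n$, choose a chain $u^n$ from $y$ made of $2^n$ steps of duration $T2^{-n}$, with $\eps=2^{-n}$. Let $n,n'\ge l$. On the grid of mesh $\tau=T2^{-l}$, both $u^n$ and $u^{n'}$ are chains of $\eps$-steps with $\eps=\tau/T$. Denote their grid values by $u_k$ and $w_k$, and put $D_k=\D^2(u_k,w_k)$. By \eqref{eq:stepb},
\begin{align*}
e^{\mu\tau}\D^2(u_{k+1},w_k)&\le D_k+2I_\mu(\tau)\big(\e(w_k)-\e(u_{k+1})+2\eps\big),\\
e^{\mu\tau}D_{k+1}&\le\D^2(u_{k+1},w_k)+2I_\mu(\tau)\big(\e(u_{k+1})-\e(w_{k+1})+2\eps\big).
\end{align*}
Multiply the second line by $e^{\mu\tau}$ and add the first. The energies are bounded, so the terms involving $\e(u_{k+1})$ cancel up to $O(\tau^2)$. With a new constant $C$, this gives
\[
D_{k+1}\le(1+C\tau)D_k+C\tau g_k+C\tau^2,\qquad g_k:=\e(w_k)-\e(w_{k+1})+\eps\tau.
\]
Here $g_k\ge0$ by \eqref{eq:stepa}, and $\sum_kg_k$ is bounded by \eqref{eq:chain}. Since $D_0=0$, the discrete Gronwall lemma yields $\max_kD_k=O(\tau)$.

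Consequently $u^n_t$ converges for every dyadic multiple $t\in[0,T]$ of $T$. By \eqref{eq:chain}, the limit extends to a H\"older continuous curve $u:[0,T]\to D(\e)$. Lower semicontinuity lets us pass from \eqref{eq:stepb} to \eqref{eq:EVI}, first at dyadic times and then at all times. The time $T$ does not depend on $y$. We may therefore restart at $u_T$ and compose, obtaining an $\EVI_\lambda$ curve $(\Sg_ty)_{t\ge0}$.

\smallskip\noindent\emph{5. Initial points of infinite energy.}
Let $y\in Y$, and let $y_j\in D(\e)$ converge to $y$. By contraction, the curves $t\mapsto\Sg_ty_j$ are Cauchy, locally uniformly on $[0,\infty)$. For $t>0$, \eqref{eq:EVI} gives $\e(\Sg_ty_j)\le\e(y_*)+\D^2(y_j,y_*)/(2I_\lambda(t))$, so $\Sg_ty_j$ converges in $D(\e)$. The limit curve is continuous, starts from $y$, and satisfies \eqref{eq:EVI}.
\end{proof}

\subsection{Passing to the length metric}

The next proposition is essentially the content of \cite[Theorem 3.5]{AES16} and \cite[Theorem 3.2]{DS08}, on which \cite{CL25} relies. We include a proof because our functionals are not bounded below and because geodesics might a priori pass through points of infinite energy. The deformation of curves used here also appears in \cite{BM20}. Put
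\[
c_\lambda(t)=\int_0^1e^{-2\lambda st}\,\d s=1-\lambda t+O(t^2).
\]

\begin{proposition}\label{pr:length}
Let $\e$ be lower semicontinuous on $Y$ and generate an $\EVI_\lambda$ flow in $(Y,\D)$. Then for all $y\in Y$, $z\in D(\e)$ and $t>0$,
\begin{equation}\label{eq:length}
\tfrac12\D_Y^2(\Sg_ty,z)+t\big(\e(\Sg_ty)-\e(z)\big)\le\tfrac12c_\lambda(t)\D_Y^2(y,z).
\end{equation}
Moreover, $\e$ is geodesically $\lambda$-convex in $Y$.
\end{proposition}

\begin{proof}
Let $\gamma:[0,1]\to Y$ be an $L$-Lipschitz curve from $z$ to $y$. The curve $\eta_s=\Sg_{st}\gamma_s$ is continuous, lies in $D(\e)$, and joins $z$ to $\Sg_ty$. Put $s_k=k/n$ and $\tau=t/n$. Apply \eqref{eq:EVI} for time $\tau$ to the curve starting from $\Sg_{k\tau}\gamma_{s_{k+1}}$, with test point $\eta_{s_k}$. By contraction,
\[
\frac{e^{\lambda\tau}}2\D^2(\eta_{s_{k+1}},\eta_{s_k})+I_\lambda(\tau)\big(\e(\eta_{s_{k+1}})-\e(\eta_{s_k})\big)\le\frac{L^2}{2n^2}e^{-2\lambda k\tau}.
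\]
Multiply by $n$, sum over $k$, use Cauchy--Schwarz, and let $n\to\infty$. We obtain
\[
\tfrac12\,\mathrm{length}(\eta)^2+t\big(\e(\Sg_ty)-\e(z)\big)\le\tfrac12c_\lambda(t)L^2.
\]
Taking the infimum over $\gamma$ proves \eqref{eq:length}.

Now let $z_0,z_1\in D(\e)$ with $\ell=\D_Y(z_0,z_1)<\infty$, and let $\theta\in(0,1)$. Every $w\in Y$ satisfies $(1-\theta)\D_Y^2(w,z_0)+\theta\D_Y^2(w,z_1)\ge\theta(1-\theta)\ell^2$. Averaging \eqref{eq:length} over $z_0$ and $z_1$ therefore gives
\begin{equation}\label{eq:approx}
\e(\Sg_ty)\le(1-\theta)\e(z_0)+\theta\e(z_1)+\frac{c_\lambda(t)\big[(1-\theta)\D_Y^2(y,z_0)+\theta\D_Y^2(y,z_1)\big]-\theta(1-\theta)\ell^2}{2t}.
\end{equation}
If $y$ is the point at time $\theta$ of a $Y$-geodesic from $z_0$ to $z_1$, the bracket equals $\theta(1-\theta)\ell^2$. Letting $t\downarrow0$ gives \eqref{eq:convex}. If an endpoint has infinite energy, there is nothing to prove.
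\end{proof}

Inequality \eqref{eq:approx} also applies to almost minimizing curves, so it is informative even for pairs of points not joined by a geodesic.

\begin{rem}
The statement of \cite[Theorem 2.1]{CL25} asks for flows only from points of finite energy. Some further condition, such as our density assumption, is needed. Take $X=Y=[0,1]$, with $\e=0$ on $\{0,1\}$ and $\e=\infty$ elsewhere. The two constant curves are $\EVI_0$ curves, but $\e$ is not convex. The applications in \cite{CL25} have flows from every point and are not affected by this.
\end{rem}

\section{Geodesics under moment constraints}\label{se:geo}

From now on $X=\ps_2(N)$ and $\D=\W_2$, in one of two settings:
\begin{itemize}
\item[(E)] $N=\R^d$ and $q\in[1,\infty)$;
\item[(C)] $N$ is a closed connected Riemannian manifold of dimension $d$, and $q=1$.
\end{itemize}
We identify absolutely continuous measures with their densities. Let $\U_1=H$ and $\U_q(\rho)=\frac1{q-1}\int\rho^q\,\d\vol$ for $q>1$, with the value $+\infty$ on measures that have no density. Let $V:N\to\R$ and $f:N\to\R^m$ be smooth with bounded Hessians, and define
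\[
\e(\rho)=\U_q(\rho)+\int V\,\d\rho,\qquad F(\rho)=\int f\,\d\rho,\qquad\M=\{\rho\in\ps_2(N):F(\rho)=0\}.
\]
The map $F$ is continuous and $\e$ is lower semicontinuous. Hence $\e|_\M$ has complete sublevel sets. Our standing assumptions are:
\begin{itemize}
\item[(N1)] The set $\M_0:=\M\cap D(\e)$ is nonempty.
\item[(N2)] For each $a\in\R^m\setminus\{0\}$, we have $\nabla(a\cdot f)\ne0$ almost everywhere.
\end{itemize}
For real analytic $f$, (N2) just says that $1,f_1,\dots,f_m$ are linearly independent. Define
\[
G_{ij}(\rho)=\int\langle\nabla f_i,\nabla f_j\rangle\,\d\rho,\qquad b_i(\rho)=\int\Delta f_i\,\rho^q\,\d\vol-\int\langle\nabla V,\nabla f_i\rangle\,\d\rho,
\]
the second for $\rho\in D(\e)$. By (N2), $G(\rho)$ is invertible whenever $\rho$ has a density. It may be singular at other points of $\M$. For $\rho\in\M_0$ we set
\begin{equation}\label{eq:beta}
\beta(\rho)=G(\rho)^{-1}b(\rho),\qquad A_\rho=\Ric+\nabla^2\big(V+\beta(\rho)\cdot f\big).
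\end{equation}

\subsection{Restoring the constraint}

For $a\in\R^m$ let $T_a(x)=\exp_x(\nabla(a\cdot f)(x))$. In case (E) this is $x+\nabla(a\cdot f)(x)$. For small $a$, the map $T_a$ is a $2$-Lipschitz diffeomorphism whose Jacobian is $J_a=1+\Delta(a\cdot f)+O(|a|^2)$, uniformly on $N$. Recall that a diffeomorphism $T$ with Jacobian $J$ satisfies
\begin{equation}\label{eq:cov}
\U_1(T_\#\sigma)=\U_1(\sigma)-\int\log J\,\d\sigma,\qquad\U_q(T_\#\sigma)=\frac1{q-1}\int\sigma^qJ^{1-q}\,\d\vol\quad(q>1).
\end{equation}
Taylor's formula then shows that $\sigma_a=(T_a)_\#\sigma$ satisfies
\begin{equation}\label{eq:taylor}
\begin{gathered}
\W_2(\sigma_a,\sigma)=O(|a|),\qquad F(\sigma_a)=F(\sigma)+G(\sigma)a+O(|a|^2),\\
\e(\sigma_a)=\e(\sigma)-b(\sigma)\cdot a+O(|a|^2)\quad\text{if }\sigma\in D(\e).
\end{gathered}
\end{equation}
The constants depend on $\sigma$ only through a bound on its second moment and, in the last formula, on $\int\sigma^q$.

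\begin{lemma}\label{le:retract}
Let $\rho\in\M$ with $G(\rho)$ invertible. On a $\W_2$-ball around $\rho$ there is a Lipschitz map $\sigma\mapsto a(\sigma)\in\R^m$, with $|a(\sigma)|\le C|F(\sigma)|$, such that $\Rt(\sigma):=(T_{a(\sigma)})_\#\sigma$ belongs to $\M$. The map $\Rt$ is Lipschitz and fixes the points of $\M$. In particular, $\D_\M\le C\W_2$ on a neighborhood of $\rho$ in $\M$.
\end{lemma}

\begin{proof}
Let $\Psi(\sigma,a)=\int f\circ T_a\,\d\sigma$. Since $\nabla f$ is Lipschitz, $\Psi$ is Lipschitz in $\sigma$ on bounded sets, uniformly for small $a$, and
\[
\partial_a\Psi(\sigma,a)=G(\rho)+O\big(|a|+\W_2(\sigma,\rho)\big).
\]
For $\sigma$ close to $\rho$, the map $a\mapsto a-G(\rho)^{-1}\Psi(\sigma,a)$ is thus a $\frac12$-contraction of a fixed small closed ball into itself. Its fixed point $a(\sigma)$ is Lipschitz in $\sigma$ and satisfies $|a(\sigma)|\le2|G(\rho)^{-1}F(\sigma)|$. The bound
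\[
\W_2\big((T_a)_\#\sigma,(T_{a'})_\#\sigma'\big)\le2\W_2(\sigma,\sigma')+C|a-a'|
\]
shows that $\Rt$ is Lipschitz. For the last claim, apply $\Rt$ to a $\W_2$-geodesic between two points of $\M$ close to $\rho$.
\end{proof}

\subsection{Curves of finite length}

\begin{proposition}\label{pr:finite}
The set $\M_0$ is dense in $\M$. The distance $\D_\M$ is finite and induces the same topology as $\W_2$. If $N$ is compact, or if $|f(x)|\le C(1+|x|^p)$ for some $p\in[1,2)$, then any two points of $\M$ are joined by an $\M$-geodesic.
\end{proposition}

\begin{proof}
Fix $\rho^*\in\M_0$. For $\sigma\in\M$ and $s\in(0,1]$, put $\sigma^s=(1-s)\sigma+s\rho^*\in\M$. The matrix $G(\sigma^s)\ge sG(\rho^*)$ is invertible, and $\sigma^s\to\sigma$ as $s\downarrow0$. Approximating $\sigma^s$ by bounded densities of compact support and applying Lemma \ref{le:retract} proves density.

The joint convexity of $\W_2^2$, applied along curves, gives
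\begin{equation}\label{eq:mix}
\D_\M\big((1-s)\sigma+s\nu,(1-s)\sigma+s\nu'\big)\le\sqrt s\,\D_\M(\nu,\nu'),\qquad\sigma,\nu,\nu'\in\M.
\end{equation}
Let $K\subset\M$ be $\W_2$-bounded. By Lemma \ref{le:retract} at $\rho^*$, there is $\kappa\in(0,1)$, close to $1$, such that $\D_\M(\rho^*,\sigma^\kappa)\le1$ for all $\sigma\in K$. Since $\sigma^{\kappa s}=(1-s)\sigma+s\sigma^\kappa$, inequality \eqref{eq:mix} yields $\D_\M(\sigma^s,\sigma^{\kappa s})\le\sqrt s$. Concatenating curves through the points $\sigma^{\kappa^ks}$, $k\ge0$, we get
\[
\D_\M(\sigma^s,\sigma)\le\frac{\sqrt s}{1-\sqrt\kappa},\qquad\sigma\in K.
\]
The case $s=1$ proves finiteness. If $\sigma_n\to\sigma$ in $(\M,\W_2)$, then $\D_\M(\sigma_n^s,\sigma^s)\to0$ for each $s$, by Lemma \ref{le:retract} at $\sigma^s$. Hence $\limsup_n\D_\M(\sigma_n,\sigma)\le C\sqrt s$ for every $s$, and the topologies agree.

For the last claim we argue as in \cite[Proposition 3.1]{CL25}, taking $p=1$ in the compact case. Closed $\W_2$-balls are $\W_p$-compact, $\M$ is $\W_p$-closed, and $\W_2$ is lower semicontinuous for $\W_p$. The Arzel\`a--Ascoli theorem applied to a minimizing sequence of constant speed curves gives a geodesic.
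\end{proof}

For constraints of quadratic growth, we do not claim that all pairs of points are joined by geodesics. The next result provides the geodesics we need in every case.

\subsection{Short geodesics and the second variation}

We prove minimality by using the multiplier as a calibration, as Brenier did for smooth incompressible flows \cite{Bre89}. The second variation is the computation of Otto and Villani \cite{OV00} with an additional term coming from the constraint.

\begin{proposition}\label{pr:short}
Let $\rho\in\M$ have a bounded density with compact support. Let $\varphi$ be smooth with bounded Hessian, and suppose that $\int\langle\nabla\varphi,\nabla f_i\rangle\,\d\rho=0$ for all $i$. Then there are $\delta>0$ and a curve $(\rho_t)_{t\in[0,\delta]}$ in $\M$, with $\rho_0=\rho$, such that
\[
\D_\M(\rho_s,\rho_t)=|t-s|\,\|\nabla\varphi\|_{L^2(\rho)}.
\]
The function $t\mapsto\e(\rho_t)$ is $C^2$, and
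\begin{equation}\label{eq:hess}
\frac{\d^2}{\d t^2}\Big|_{t=0}\e(\rho_t)=\int\big(|\nabla^2\varphi|^2+(q-1)(\Delta\varphi)^2\big)\rho^q\,\d\vol+\int A_\rho(\nabla\varphi,\nabla\varphi)\,\d\rho.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Construction.} Given a continuous function $p:[0,\delta]\to\R^m$, let $X_t(x)$ solve
\[
\frac{D}{\d t}\dot X_t=-\nabla(p(t)\cdot f)(X_t),\qquad X_0=x,\quad\dot X_0=\nabla\varphi(x),
\]
and let $\rho_t=(X_t)_\#\rho$. Then
\[
\frac{\d^2}{\d t^2}F(\rho_t)=w(t)-G(\rho_t)p(t),\qquad w(t):=\int\nabla^2f(X_t)(\dot X_t,\dot X_t)\,\d\rho.
\]
The vector $p_0=G(\rho)^{-1}w(0)$ does not depend on $p$. Suppose $\|p-p_0\|_\infty\le1$. Uniformly over $x$ in the support of $\rho$, the pair $(X_t,\dot X_t)$ stays within $O(\delta)$ of its initial value, and it is Lipschitz in $p$ with constant $O(\delta)$. So for small $\delta$, the map $p\mapsto(G(\rho_t)^{-1}w(t))_{t}$ is a contraction of this ball into itself.

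Let $p$ be the fixed point. Then $F(\rho_t)$ is affine in $t$. It vanishes at $t=0$ together with its derivative, so $\rho_t\in\M$. Also
\[
\frac{\d}{\d t}\int|\dot X_t|^2\,\d\rho=-2p(t)\cdot\frac{\d}{\d t}F(\rho_t)=0.
\]
Hence the curve is Lipschitz with constant $\|\nabla\varphi\|_{L^2(\rho)}$.

\emph{Minimality.} The Hessians of $f$ and $\varphi$ are bounded. After decreasing $\delta$, each $X_t$ is therefore a diffeomorphism of $N$. The method of characteristics gives a classical solution of
\[
\partial_t\varphi_t+\tfrac12|\nabla\varphi_t|^2+p(t)\cdot f=0,\qquad\varphi_0=\varphi,
\]
which is smooth in space, has bounded Hessian, and satisfies $\dot X_t=\nabla\varphi_t(X_t)$.

Let $(\sigma_t)_{t\in[0,\delta]}$ be any Lipschitz curve in $\M$ from $\rho_0$ to $\rho_\delta$. It solves the continuity equation with a velocity $v_t$ whose norm in $L^2(\sigma_t)$ is its metric speed for almost every $t$; see \cite[Theorem 8.3.1]{AGS08} and \cite{Erb10}. We may use $\varphi_t$ as a test function, by a cutoff, because $\varphi_t$ and $\partial_t\varphi_t$ grow at most quadratically and $\nabla\varphi_t$ at most linearly. Since $F(\sigma_t)=0$,
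\[
\int\varphi_\delta\,\d\rho_\delta-\int\varphi_0\,\d\rho_0=\int_0^\delta\!\!\int\Big(\langle\nabla\varphi_t,v_t\rangle-\tfrac12|\nabla\varphi_t|^2\Big)\d\sigma_t\,\d t\le\frac12\int_0^\delta\|v_t\|_{L^2(\sigma_t)}^2\,\d t.
\]
The same identity for the pair $(\rho_t,\nabla\varphi_t)$ shows that the left side equals $\frac\delta2\|\nabla\varphi\|_{L^2(\rho)}^2$. Considering competitors of constant speed, we find $\D_\M(\rho_0,\rho_\delta)\ge\delta\|\nabla\varphi\|_{L^2(\rho)}$. Together with the Lipschitz bound, this proves the formula for $\D_\M(\rho_s,\rho_t)$.

\emph{Second variation.} Let $\ell_t$ be the logarithm of the Jacobian of $X_t$. Then $\dot\ell_t=\Delta\varphi_t(X_t)$, and Bochner's formula gives
\[
\ddot\ell_0=-|\nabla^2\varphi|^2-\Ric(\nabla\varphi,\nabla\varphi)-p_0\cdot\Delta f.
\]
By \eqref{eq:cov}, $\e(\rho_t)$ is $C^2$ in $t$, with second derivative at zero equal to
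\[
\int\big((q-1)\dot\ell_0^2-\ddot\ell_0\big)\rho^q\,\d\vol+\int\big(\nabla^2V(\nabla\varphi,\nabla\varphi)-\langle\nabla V,\nabla(p_0\cdot f)\rangle\big)\,\d\rho.
\]
The terms containing $p_0$ add up to
\[
p_0\cdot b(\rho)=\beta(\rho)\cdot w(0)=\int\nabla^2(\beta(\rho)\cdot f)(\nabla\varphi,\nabla\varphi)\,\d\rho.
\]
In both settings, either $q=1$ or $\Ric=0$. This proves \eqref{eq:hess}.
\end{proof}

\section{Applications of the EVI tangency principle}\label{se:app}

\subsection{The characterization of convexity}

\begin{theorem}\label{th:sharp}
In setting (E) or (C), assume (N1) and (N2), and let $\lambda\in\R$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\e$ is geodesically $\lambda$-convex in $\M$.
\item $\Ric+\nabla^2(V+\beta(\rho)\cdot f)\ge\lambda$ on $N$, for every $\rho\in\M_0$.
\item $\e|_\M$ satisfies $(\mathrm T_\lambda)$ at every point of $\M_0$.
\item $\e|_\M$ generates an $\EVI_\lambda$ flow in $(\M,\W_2)$.
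\item $\e|_\M$ generates an $\EVI_\lambda$ flow in $(\M,\D_\M)$.
\end{enumerate}
In particular, the best convexity constant of $\e$ in $\M$ is
\begin{equation}\label{eq:best}
\lambda_*=\inf\big\{A_\rho(x)(e,e):\rho\in\M_0,\ x\in N,\ e\in T_xN,\ |e|=1\big\}\in[-\infty,\infty).
\end{equation}
\end{theorem}

Condition (i) is intrinsic, whereas (iv) involves the ambient distance between far apart points. Their equivalence has no analogue for general subsets of Euclidean space. On an arc of the unit circle, arc length is geodesically convex, but its gradient flow violates the $\EVI_0$ for the chordal distance because $\sin r<r$. In Wasserstein space, an arbitrarily small mass can be placed anywhere without appreciably changing the multiplier, and this is what makes (ii) necessary.

We first compute how fast an ambient flow leaves $\M$. The proof is a version of the flow interchange technique \cite{MMS09} and does not use the PDE.

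\begin{lemma}\label{le:drift}
Let $\rho\in\M_0$ and $a\in\R^m$. Let $(\rho_t)$ be an $\EVI_\lambda$ curve of $\Phi=\e+a\cdot F$ in $\ps_2(N)$ starting from $\rho$. Then
\[
\lim_{t\downarrow0}\frac{F(\rho_t)}t=b(\rho)-G(\rho)a.
\]
In particular, if the flow of $\Phi$ preserves $\M$, then $\beta\equiv a$ on $\M_0$.
\end{lemma}

\begin{proof}
Fix $c\in\R^m$. For small $\eps>0$ put $T=T_{\eps c}$ and $z=T_\#\rho$. Each point $x$ minimizes the function
\[
x'\mapsto\tfrac12\dist^2(x',Tx)+\eps c\cdot f(x').
\]
Indeed, $x$ is a critical point. In case (E) the function is convex. In case (C) its minimizers, like $x$, lie within $O(\eps)$ of $Tx$, in a ball on which it is strictly geodesically convex.

Given $\sigma\in\ps_2(N)$, integrate this minimality against a coupling of $x\sim\rho$ and $x'\sim\sigma$ for which $(x',Tx)$ is optimal. Since $F(\rho)=0$, we get
\[
\tfrac12\W_2^2(\sigma,z)+\eps c\cdot F(\sigma)\ge\tfrac12\int\dist^2(x,Tx)\,\d\rho\ge\tfrac12\W_2^2(\rho,z).
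\]
Taking $\sigma=\rho_t$ and using \eqref{eq:EVI},
\[
-\frac{\eps c\cdot F(\rho_t)}{I_{-\lambda}(t)}+\frac\lambda2\W_2^2(\rho,z)\le Q_\lambda^t(\rho,\rho_t;z)\le\Phi(z)-\Phi(\rho_t).
\]
Let $t\downarrow0$ and apply \eqref{eq:taylor}:
\[
\limsup_{t\downarrow0}\frac{-c\cdot F(\rho_t)}{I_{-\lambda}(t)}\le c\cdot\big(G(\rho)a-b(\rho)\big)+O(\eps).
\]
To conclude, let $\eps\downarrow0$, replace $c$ by $-c$, and recall that $I_{-\lambda}(t)\sim t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
\emph{(ii) implies (iii).} Fix $\rho\in\M_0$ and let $\Phi=\e+\beta(\rho)\cdot F$, which equals $\e$ on $\M$. By (ii), $\Phi$ generates an $\EVI_\lambda$ flow in $\ps_2(N)$. In case (E), this is because $\Phi$ is lower semicontinuous, coercive and $\lambda$-convex along generalized geodesics \cite[Propositions 9.3.2 and 9.3.9, Theorem 11.2.1]{AGS08}. In case (C), $\Phi$ is the relative entropy of a weighted manifold whose Bakry--\'Emery tensor is at least $\lambda$; see \cite{Stu05} and \cite[Theorem 5.1]{AGS14}.

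Let $(\rho_t)$ be the curve starting from $\rho$. Lemma \ref{le:drift} gives $F(\rho_t)=o(t)$. Since $\rho_t\to\rho$ and $\Phi(\rho_t)\le\Phi(\rho)$, the second moments of $\rho_t$ and the integrals $\int\rho_t^q$ are bounded for small $t$. By Lemma \ref{le:retract} and \eqref{eq:taylor}, the points $\Rt(\rho_t)\in\M$ satisfy $\W_2(\rho_t,\Rt(\rho_t))=o(t)$ and
\[
\e(\Rt(\rho_t))=\e(\rho_t)+o(t)=\Phi(\rho_t)+o(t)\le\e(\rho)+o(t).
\]
This is \eqref{eq:tangent}.

\emph{(iii) implies (iv).} Apply Theorem \ref{th:main}. The domain is dense by Proposition \ref{pr:finite}.

\emph{(iv) implies (v).} The curves $t\mapsto\Sg_t\rho$ are $\D_\M$-continuous by Proposition \ref{pr:finite}. Applying \eqref{eq:length} at $y=\Sg_s\rho$ and letting $t\downarrow0$ gives the differential form of the $\EVI_\lambda$ for $\D_\M$.

\emph{(v) implies (i).} Apply Proposition \ref{pr:length} to the length space $(\M,\D_\M)$.

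\emph{(i) implies (ii).} Fix $\rho\in\M_0$, a point $x_0\in N$, and a unit vector $e\in T_{x_0}N$. Choose a smooth function $\psi$ with $\nabla\psi(x_0)=e$ and $\nabla^2\psi(x_0)=0$. We modify $\rho$ so that it has a small isolated piece of mass near $x_0$, and we move that piece in the direction $e$.

For large $n$, let $\hat\rho_n$ be the probability density proportional to $\min(\rho,n)\mathbf 1_{\{3/n\le\dist(\cdot,x_0)\le n\}}$. Let $\nu_n$ be the uniform probability on the closed ball $B_n$ of radius $1/n$ around $x_0$. Put
\[
\eta_n=n^{-d-1},\qquad\hat\sigma_n=(1-\eta_n)\hat\rho_n+\eta_n\nu_n.
\]
The density $\eta_n\nu_n$ is $O(1/n)$, and $\hat\sigma_n\to\rho$ both in $\W_2$ and in $L^q$. Lemma \ref{le:retract} gives $a_n\to0$ such that $\sigma_n=(T_{a_n})_\#\hat\sigma_n$ belongs to $\M$. These measures have the following properties.
\begin{itemize}
\item The density $\sigma_n$ is bounded. Its support is contained in the union of two disjoint compact sets, $K_n=T_{a_n}(B_n)$ and $K_n'$.
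\item The sets $K_n$ shrink to $x_0$, we have $\sigma_n(K_n)=\eta_n$, and $\sigma_n\le1$ on $K_n$.
\item We have $G(\sigma_n)\to G(\rho)$ and $\beta(\sigma_n)\to\beta(\rho)$, and $\int\sigma_n^q$ is bounded.
\end{itemize}
For the last item, note that $\sigma_n\to\rho$ in $\W_2$ and that
\[
\int\Delta f\,\sigma_n^q\,\d\vol=\int(\Delta f\circ T_{a_n})\,J_{a_n}^{1-q}\,\hat\sigma_n^q\,\d\vol\longrightarrow\int\Delta f\,\rho^q\,\d\vol,
\]
because $\hat\sigma_n^q\to\rho^q$ in $L^1$ and the other factors converge boundedly.

Let $\psi_n$ be smooth with compact support, equal to $\psi$ near $K_n$ and to zero near $K_n'$. Define
\[
c_n=G(\sigma_n)^{-1}\int\langle\nabla f,\nabla\psi_n\rangle\,\d\sigma_n=O(\eta_n),\qquad\varphi_n=\psi_n-c_n\cdot f.
\]
Proposition \ref{pr:short} applies to $(\sigma_n,\varphi_n)$. By (i), the right side of \eqref{eq:hess} for this pair is at least $\lambda\int|\nabla\varphi_n|^2\,\d\sigma_n$.

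Near $K_n'$ we have $\varphi_n=-c_n\cdot f$, so $K_n'$ contributes $O(\eta_n^2)$ to both sides of this inequality. On $K_n$ we have $\sigma_n^q\le\sigma_n$ and, uniformly, $\nabla\varphi_n\to e$, $\nabla^2\varphi_n\to0$ and $A_{\sigma_n}\to A_\rho(x_0)$. Therefore
\[
\eta_nA_\rho(x_0)(e,e)+o(\eta_n)\ge\lambda\eta_n+o(\eta_n).
\]
Dividing by $\eta_n$ proves (ii).
\end{proof}

\subsection{Hypersurfaces}

\begin{corollary}\label{co:hyper}
Let $f:\R^d\to\R$ be smooth with bounded Hessian. Suppose that $f$ takes both signs and that $\nabla f\ne0$ almost everywhere. Then $H$ is geodesically convex in $\{\rho\in\ps_2(\R^d):\int f\,\d\rho=0\}$ if and only if $f$ is convex, or $f$ is concave, or $\Delta f=\kappa f$ for some $\kappa\in\R$.
\end{corollary}

\begin{proof}
A suitable mixture of uniform measures on two small balls shows (N1). Here $\beta(\rho)=\int\Delta f\,\d\rho\big/\int|\nabla f|^2\,\d\rho$. In the three listed cases we have $\beta\ge0$, $\beta\le0$ and $\beta=0$ respectively. So $\beta(\rho)f$ is convex, and Theorem \ref{th:sharp} applies.

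Conversely, suppose that $H$ is convex in $\M$ and that $f$ is neither convex nor concave. Condition (ii) forces $\beta\equiv0$. By density, $\int\Delta f\,\d\rho=0$ for all $\rho\in\M$. Measures supported on two points show that $\Delta f(x)/f(x)=\Delta f(y)/f(y)$ whenever $f(x)>0>f(y)$. Dirac masses show that $\Delta f=0$ on $\{f=0\}$. Hence $\Delta f=\kappa f$.
\end{proof}

For $d=1$ and $f(x)=\cos x-c$ with $|c|<1$, we find $\beta(\rho)=-c\big/\int\sin^2x\,\d\rho$. The set $\M$ contains a measure carried by $\{0,\pi\}$, so the denominator is arbitrarily small on $\M_0$. Thus $\lambda_*=0$ if $c=0$, and $\lambda_*=-\infty$ otherwise.

\subsection{Energy shells}

\begin{corollary}\label{co:shell}
Let $h:\R^d\to\R$ be smooth, with $\min h=0$ and $\alpha I\le\nabla^2h\le LI$ for some $\alpha>0$. Let $c>0$. The best convexity constant of $H$ in $\M=\{\int h\,\d\rho=c\}$ satisfies
\[
\lambda_*\ge\frac{d\alpha^2}{2Lc}.
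\]
If $h(x)=\frac12\langle x,Bx\rangle$, where the symmetric matrix $B$ has extreme eigenvalues $\alpha$ and $L$, then
\[
\lambda_*=\frac{\alpha\operatorname{tr}B}{2Lc}.
\]
\end{corollary}

\begin{proof}
We have $\Delta h\ge d\alpha$ and
\begin{equation}\label{eq:PL}
2\alpha h\le|\nabla h|^2\le2Lh.
\end{equation}
So $\beta\ge d\alpha/(2Lc)$, and \eqref{eq:best} gives the first claim. In the quadratic case, $\beta(\rho)=\operatorname{tr}B\big/\int|Bx|^2\,\d\rho$. The denominator has maximum $2Lc$ on $\M$, attained by measures on the top eigenspace of $B$. By density, it has the same supremum on $\M_0$.
\end{proof}

On an ellipsoid with $\alpha<L$, the multiplier is not constant. By Lemma \ref{le:drift}, no functional $H+a\int h\,\d\rho$ has a flow preserving $\M$.

\subsection{Prescribed variance or covariance}

Let $\mathcal S_\theta$ be the Carlen--Gangbo sphere of centered measures with $\int|x|^2\,\d\rho=d\theta$, where $\theta>0$. Let $\mathcal S_\Sigma$ be the set of centered measures with positive definite covariance matrix $\Sigma$. For either set $\M$, put $k_q(\M)=\inf_{\rho\in\M_0}\int\rho^q$. Then $k_1=1$. For $q>1$ we have $k_q>0$ by H\"older's inequality, since half of the mass lies in a fixed ball.

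\begin{corollary}
For every $q\ge1$, the best convexity constant of $\U_q$ is $k_q(\mathcal S_\theta)/\theta$ in $\mathcal S_\theta$. In $\mathcal S_\Sigma$ it is $k_q(\mathcal S_\Sigma)/\lambda_{\max}(\Sigma)$.
\end{corollary}

\begin{proof}
The function $g=\beta(\rho)\cdot f$ is the unique element of the span of the constraints such that $\int\langle\nabla g,\nabla u\rangle\,\d\rho=\int\rho^q\Delta u$ for every $u$ in that span. Direct substitution gives $\nabla g(x)=(\int\rho^q)\,x/\theta$ in the first case and $\nabla g(x)=(\int\rho^q)\,\Sigma^{-1}x$ in the second. Now apply \eqref{eq:best}.
\end{proof}

For $q=1$, this shows that the constant $1/\theta$ of \cite{CG03} is optimal. It also shows that the smallest eigenvalue of $\Sigma$ in the statement of \cite[Theorem 4.2]{CL25} should be read as the largest.

\subsection{Einstein manifolds}

\begin{corollary}
In setting (C), assume (N1), (N2), $V=0$, and that $\Ric$ is $\lambda$ times the metric. Then $H$ is geodesically $\lambda$-convex in $\M$ if and only if $\operatorname{span}\{f_1,\dots,f_m\}$ has a basis of eigenfunctions of $\Delta$.
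\end{corollary}

\begin{proof}
A convex function on a closed manifold is constant. By (N2), condition (ii) of Theorem \ref{th:sharp} is therefore equivalent to $\beta\equiv0$, that is, to $\int\Delta f\,\d\rho=0$ on $\M_0$. This holds if the span is invariant under $\Delta$.

Conversely, suppose that it holds. Mix an element of $\M_0$ with a small multiple of the volume measure and apply Lemma \ref{le:retract}. This produces $\rho\in\M_0$ with full support. Let $u$ be the component of $\Delta f_i$ orthogonal to $1,f_1,\dots,f_m$ in $L^2(\rho)$. It is continuous, and $(1+\eps u)\rho\in\M_0$ for small $\eps$. Hence $\int u^2\,\d\rho=\int u\,\Delta f_i\,\d\rho=0$. So $\Delta f_i$ is a linear combination of $1,f_1,\dots,f_m$, and integration against $\rho$ shows that the constant term vanishes. The span is thus invariant under the symmetric operator $\Delta$, which can be diagonalized on it.
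\end{proof}

\section{Transport inequalities and concentration}\label{se:ineq}

\subsection{Talagrand's inequality}

\begin{proposition}
In the setting of Theorem \ref{th:sharp}, suppose that $\lambda_*>0$. Then $\e$ has a unique minimizer $\pi$ on $\M$, and
\[
\D_\M^2(\rho,\pi)\le\frac2{\lambda_*}\big(\e(\rho)-\e(\pi)\big),\qquad\rho\in\M.
\]
\end{proposition}

\begin{proof}
By Theorem \ref{th:sharp}(iv) and the facts recalled in Section \ref{se:metric}, there is a unique minimizer $\pi$. Taking $z=\pi$ in \eqref{eq:EVI} shows that $\Sg_t\pi=\pi$. For $\rho\in\M_0$ the distance $\D_\M(\rho,\pi)$ is finite, so \eqref{eq:length} gives
\[
\tfrac12\big(1-c_{\lambda_*}(t)\big)\D_\M^2(\rho,\pi)\le t\big(\e(\rho)-\e(\pi)\big).
\]
Divide by $t$ and let $t\downarrow0$.
\end{proof}

\subsection{Microcanonical ensembles}

Take $h,\alpha,L,c,\M$ and $\lambda_*$ as in Corollary \ref{co:shell}. For $n\ge3$, set
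\[
\bar h(x)=\sum_{i=1}^nh(x_i),\qquad Z_n=\{x\in(\R^d)^n:\bar h(x)=nc\}.
\]
Let $\mathbb Q_n$ be the normalized surface measure of the compact connected hypersurface $Z_n$. Let $\mathbb P_n$ be the probability measure proportional to $|\nabla\bar h|^{-1}\mathbb Q_n$. By the coarea formula, $\mathbb P_n$ is the law of $n$ independent samples with density proportional to $e^{-h}$, conditioned on $\bar h=nc$. The empirical measure $\mathsf L_n=\frac1n\sum_i\delta_{x_i}$ then lies in $\M$. The next result shows that $\lambda_*$ controls its fluctuations in the induced distance.

\begin{proposition}
Suppose that $\lambda_n:=\lambda_*-L^2/(\alpha cn)>0$. If $\Psi:\M\to\R$ is $1$-Lipschitz for $\D_\M$, then
\[
\mathbb P_n\Big(\Big|\Psi(\mathsf L_n)-\int\Psi(\mathsf L_n)\,\d\mathbb Q_n\Big|\ge r\Big)\le2\sqrt{L/\alpha}\;e^{-n\lambda_nr^2/2},\qquad r>0.
\]
\end{proposition}

\begin{proof}
Let $\nu$ be the unit normal to $Z_n$, and let $P$ be the projection onto the tangent space. For a unit tangent vector $v$, the Gauss equation reads
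\[
\Ric_{Z_n}(v,v)=\frac{\big(\Delta\bar h-\nabla^2\bar h(\nu,\nu)\big)\nabla^2\bar h(v,v)-|P\nabla^2\bar h\,v|^2}{|\nabla\bar h|^2}.
\]
By \eqref{eq:PL}, we have $2\alpha nc\le|\nabla\bar h|^2\le2Lnc$ on $Z_n$. Also by \eqref{eq:PL}, the formula for $\beta$ extends continuously to all of $\M$, and $\Delta\bar h/|\nabla\bar h|^2=\beta(\mathsf L_n)$. Since $\M_0$ is dense, \eqref{eq:best} gives $\beta(\mathsf L_n)\nabla^2\bar h(v,v)\ge\lambda_*$. Hence
\[
\Ric_{Z_n}\ge\lambda_*-\frac{2L^2}{2\alpha nc}=\lambda_n.
\]
On a closed connected manifold with $\Ric\ge K>0$, a $1$-Lipschitz function deviates from its mean by at least $r$ with probability at most $2e^{-Kr^2/2}$ under the normalized volume \cite{Led01}. The map $\mathsf L_n$ sends a curve of length $\ell$ in $Z_n$ to a curve of length at most $\ell/\sqrt n$ in $\M$. So $\Psi(\mathsf L_n)$ is $n^{-1/2}$-Lipschitz on $Z_n$. The claim follows, because $\mathbb P_n\le\sqrt{L/\alpha}\,\mathbb Q_n$.
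\end{proof}

\begin{thebibliography}{BEHMS25}

\bibitem[Abo26]{Abo26} M. A. Aboubacrine Assadek. A constrained Wasserstein gradient flow for mean-field Langevin dynamics. arXiv:2610.06343, 2026.

\bibitem[AES16]{AES16} L. Ambrosio, M. Erbar, G. Savar\'e. Optimal transport, Cheeger energies and contractivity of dynamic transport distances in extended spaces. \emph{Nonlinear Anal.} 137, 2016.

\bibitem[AGS08]{AGS08} L. Ambrosio, N. Gigli, G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. 2nd ed., Birkh\"auser, 2008.

\bibitem[AGS14]{AGS14} L. Ambrosio, N. Gigli, G. Savar\'e. Metric measure spaces with Riemannian Ricci curvature bounded from below. \emph{Duke Math. J.} 163, 2014.

\bibitem[BB76]{BB76} H. Brezis, F. E. Browder. A general principle on ordered sets in nonlinear functional analysis. \emph{Adv. Math.} 21, 1976.

\bibitem[BEHMS25]{BEHMS25} M. Burger, M. Erbar, F. Hoffmann, D. Matthes, A. Schlichting. Covariance-modulated optimal transport and gradient flows. \emph{Arch. Ration. Mech. Anal.} 249, 2025.

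\bibitem[BM20]{BM20} A. Baradat, L. Monsaingeon. Small noise limit and convexity for generalized incompressible flows, Schr\"odinger problems, and optimal transport. \emph{Arch. Ration. Mech. Anal.} 235, 2020.

\bibitem[Bre89]{Bre89} Y. Brenier. The least action principle and the related concept of generalized flows for incompressible perfect fluids. \emph{J. Amer. Math. Soc.} 2, 1989.

\bibitem[CG03]{CG03} E. A. Carlen, W. Gangbo. Constrained steepest descent in the 2-Wasserstein metric. \emph{Ann. of Math.} 157, 2003.

\bibitem[CL25]{CL25} L.-P. Chaintron, D. Lacker. Geodesic convexity and strengthened functional inequalities in submanifolds of Wasserstein space. arXiv:2508.13698, 2025.

\bibitem[CP26]{CP26} L.-P. Chaintron, M. Picco. A Dacorogna-Moser construction of transport maps on $\R^d$ with application to geodesics on the space of couplings. arXiv:2607.23241, 2026.

\bibitem[DS08]{DS08} S. Daneri, G. Savar\'e. Eulerian calculus for the displacement convexity in the Wasserstein distance. \emph{SIAM J. Math. Anal.} 40, 2008.

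\bibitem[ENS17]{ENS17} S. Eberle, B. Niethammer, A. Schlichting. Gradient flow formulation and longtime behaviour of a constrained Fokker--Planck equation. \emph{Nonlinear Anal.} 158, 2017.

\bibitem[Erb10]{Erb10} M. Erbar. The heat equation on manifolds as a gradient flow in the Wasserstein space. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46, 2010.

\bibitem[Kob75]{Kob75} Y. Kobayashi. Difference approximation of Cauchy problems for quasi-dissipative operators and generation of nonlinear semigroups. \emph{J. Math. Soc. Japan} 27, 1975.

\bibitem[Led01]{Led01} M. Ledoux. \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.

\bibitem[Mar73]{Mar73} R. H. Martin. Differential equations on closed subsets of a Banach space. \emph{Trans. Amer. Math. Soc.} 179, 1973.

\bibitem[MMS09]{MMS09} D. Matthes, R. J. McCann, G. Savar\'e. A family of nonlinear fourth order equations of gradient flow type. \emph{Comm. Partial Differential Equations} 34, 2009.

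\bibitem[MS20]{MS20} M. Muratori, G. Savar\'e. Gradient flows and evolution variational inequalities in metric spaces. I: Structural properties. \emph{J. Funct. Anal.} 278, 2020.

\bibitem[MS26]{MS26} M. Muratori, G. Savar\'e. Gradient flows and evolution variational inequalities in metric spaces. II: Variational convergence. arXiv:2612.15092, 2026.

\bibitem[OV00]{OV00} F. Otto, C. Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 173, 2000.

\bibitem[Spl26]{Spl26} \emph{Splitting the squared distance: EVI gradient flows beyond one-sided curvature}. Preprint, arXiv:2612.09936, 2026.

\bibitem[Stu05]{Stu05} K.-T. Sturm. Convex functionals of probability measures and nonlinear diffusions on manifolds. \emph{J. Math. Pures Appl.} 84, 2005.

\bibitem[vRS05]{vRS05} M.-K. von Renesse, K.-T. Sturm. Transport inequalities, gradient estimates, entropy and Ricci curvature. \emph{Comm. Pure Appl. Math.} 58, 2005.

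\end{thebibliography}

\end{document}
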